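# Five conjugates of a solvable subgroup in linear, unitary and symplectic groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vdovin asked whether a solvable subgroup of a finite group with trivial solvable radical always has five conjugates with trivial intersection. Baykalov proved a strong form of this statement for almost simple groups with linear, unitary or symplectic socle. We give a short proof of his theorem. Apart from standard facts about classical groups, it uses two theorems of Seress on solvable groups and Zenkov's theorem on abelian subgroups. It needs no base size theorem for almost simple groups and no machine computation of its own.

## 1. Introduction

### 1.1. Statement of the problem

Let $S$ be a solvable subgroup of a finite group $G$. Babai, Goodman and Pyber [1] bounded the index of the solvable radical of $G$ by a fixed power of $|G:S|$, and Zheng [21] recently found the best exponent. Problem 17.41(b) of the Kourovka Notebook [15], due to Vdovin, asks for a bound on the number of conjugates of $S$ that one must intersect.

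**Problem 1.1.** If the solvable radical of $G$ is trivial, must some five conjugates of $S$ intersect trivially?

Suppose that $S$ is core-free, and let $\Omega$ be the set of its right cosets. A tuple of points of $\Omega$ is a **base** if its stabiliser in $G$ is trivial. Write $b_S(G)$ for the least length of a base, and $\mathrm{Reg}_S(G,k)$ for the number of orbits of $G$ on bases of length $k$. Vdovin [19] showed that Problem 1.1 has a positive answer if $\mathrm{Reg}_S(G,5)\ge5$ whenever $G$ is almost simple.

### 1.2. Review of existing literature

This inequality is known for alternating and sporadic socles [2, 9]. Burness [8] proved that $b_S(G)\le5$ when $S$ is a maximal subgroup. Equality occurs for the socles $PSL_4(2)$, $PSL_4(3)$ and $PSU_5(2)$.

The linear, unitary and symplectic socles were settled by Baykalov [3]; see also [4, 5]. He first shows that irreducible solvable subgroups have base size at most two or three, with listed exceptions. He then combines these bounds along a composition series of the natural module. His proof uses Burness's theorem on non-standard actions [7], fixed point ratio estimates, a long case analysis, and computations in GAP and Magma.

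Several ideas below are borrowed.

- Opposite parabolic subgroups and the repeated use of Zenkov's theorem appear in [3].
- Bases built from graphs of linear maps appear in [11, 13].
- Lemma 3.1 is a version of Suprunenko's structure theory [18].
- The commutator argument in Proposition 3.3 is modelled on Bochert's argument for permutation groups [6].
- The counting in Proposition 3.5 is the method of Liebeck and Shalev [16].

### 1.3. Main results

**Main Theorem** (Baykalov). *Let $G$ be almost simple with socle $G_0$ isomorphic to $PSL_n(q)$, $PSU_n(q)$ or $PSp_n(q)'$. Every solvable subgroup $S$ of $G$ satisfies $\mathrm{Reg}_S(G,5)\ge5$, and hence $b_S(G)\le5$.*

We divide the proof into three statements. In each of them $S\le\mathrm{Aut}(G_0)$ is solvable and $G=G_0S$.

**Theorem A.** *If $G_0$ is linear, then $\mathrm{Reg}_S(G,5)\ge5$.*

**Theorem B.** *If $G_0$ is unitary or symplectic and $S$ is induced by semilinear maps, then $\mathrm{Reg}_S(G,5)\ge5$.*

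**Theorem C.** *If $G_0=Sp_4(q)$ with $q\ge4$ even and $S$ is not induced by semilinear maps, then $\mathrm{Reg}_S(G,5)\ge5$.*

*Proof of the Main Theorem.* Since $Sp_4(2)'\cong PSL_2(9)$, the three theorems cover all possibilities for $G_0S$. An element of $G$ that maps one coset of $S$ in $G_0S$ to another lies in $G_0S$. So inequivalent bases for $G_0S$ are inequivalent bases for $G$. ∎

Baykalov also shows that four conjugates suffice in many cases. We do not reprove those refinements.

### 1.4. Summary of contents

The idea is to avoid sharp bounds for irreducible subgroups. By a theorem of Seress, a completely reducible solvable linear group has a base of three vectors. We choose conjugates of $S$ so that an element of their intersection is forced to fix such vectors. A reducible group is then handled with one invariant subspace, or one pair, and small fields play no special role.

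Section 2 collects the tools. Among them, Lemma 2.1 obtains five regular orbits from a single suitable base. Section 3 treats irreducible groups, and completely reducible groups along with them. Counting is needed only for normalisers of symplectic-type groups in dimension at most six. Section 4 completes the proof.

## 2. Definitions and preliminaries

### 2.1. Notation and basic definitions

Maps act on the right. We speak of cases **L**, **U** and **S**, with $n\ge2$, $n\ge3$ and $n\ge4$ respectively. We regard $PSL_2(5)$, $PSL_2(7)$, $PSp_4(2)'$ and $PSp_4(3)$ as $PSL_2(4)$, $PSL_3(2)$, $PSL_2(9)$ and $PSU_4(2)$. We also write $PSL_n^+=PSL_n$ and $PSL_n^-=PSU_n$.

Let $q=p^f$. Put $K=\mathbb F_{q^2}$ in case **U** and $K=\mathbb F_q$ otherwise. Let $\theta$ generate $K^*$, let $\bar a=a^q$, and let $V=K^n$. In cases **U** and **S** we scale the form so that it is linear in the first variable and
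$$(u,v)=-\overline{(v,u)}.$$

Let $\Gamma$ be $\Gamma L(V)$ in case **L**, and the group of semisimilarities otherwise. A semisimilarity $x$ satisfies $(ux,vx)=\mu(u,v)^\sigma$, where $\mu$ is its **multiplier** and $\sigma$ its field automorphism.

By [14, Chapter 2], $\mathrm{Aut}(G_0)=\Gamma/K^*$ with two exceptions, in which $\Gamma/K^*$ has index two. These are case **L** with $n\ge3$, where the extra elements are dualities, and $Sp_4(q)$ with $q$ even. Put $S_0=S\cap(\Gamma/K^*)$, and let $\hat S$ be its full preimage in $\Gamma$. To **scale** $x\in\hat S$ is to multiply it by a scalar.

If $S$ stabilises an object, such as a subspace or a decomposition, then each $G_0$-image of that object is stabilised by a conjugate of $S$. We often specify cosets and conjugates of $S$ by listing such images, and similarly for $S_0$. The transitivity needed for this follows from Witt's lemma.

### 2.2. Miscellaneous results

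Call a base of length five **symmetric** if every even permutation of its entries is induced by an element of $G$. The case of a trivial intersection in (a) below is [2, Lemma 3].

**Lemma 2.1.** *Each of the following implies $\mathrm{Reg}_S(G,5)\ge5$.*

*(a) Some four conjugates of $S$ intersect in a group of order at most two. This holds, in particular, if four conjugates of $S_0$ intersect trivially.*

*(b) Some base of length five is not symmetric.*

*(c) $S\le H\le G$ with $H$ non-solvable, and four conjugates of $S$ and one conjugate of $H$ intersect trivially.*

*Proof.* By permuting entries, $\mathrm{Alt}(5)$ acts on the set of regular orbits in $\Omega^5$. It has no non-trivial action on fewer than five points, which gives (b). In (c) we have $|H:S|\ge5$, and the cosets of $S$ inside the given coset of $H$ complete the four points to inequivalent bases.

For (a), we may assume that every base of length five is symmetric. Then there is no base of length four, since it could be extended to a base with both an equal and an unequal pair of entries. So the four given points extend to a base $(\alpha_1,\dots,\alpha_5)$ of distinct points, which are permuted naturally by a subgroup $B\cong\mathrm{Alt}(5)$. The stabiliser of the four points other than $\alpha_i$ is generated by an involution $x_i$. Let $\Delta_i$ be the set of points moved by $x_i$.

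Let $\beta\in\Delta_5$, and let $b\in B$ have order three and fix $\alpha_5$. Then $b$ centralises $x_5$. The base $(\alpha_1,\dots,\alpha_4,\beta)$ is symmetric, so $b$ or $bx_5$ fixes $\beta$. Taking fourth powers shows that $b$ fixes $\beta$. Thus the stabiliser of $\alpha_i$ in $B$ fixes $\Delta_i$ pointwise. Since $S$ is solvable, $B$ fixes no point, so the $\Delta_i$ are disjoint.

Replacing $\alpha_i$ by another point of $\Delta_i$ therefore gives a base with the same five involutions. Repeating this, we see that every transversal of $\Delta_1,\dots,\Delta_5$ is a base. Hence a conjugate $y$ of $x_1$ moves all of some $\Delta_i$. It moves only $|\Delta_i|$ points, so it fixes $\alpha_j$ for $j\ne i$, and $y=x_i$. The $x_i$ now generate an abelian normal subgroup of $G$, a contradiction. ∎

**Theorem 2.2** (Seress [17]). *(1) A primitive solvable permutation group has a base of size at most four.*

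*(2) The points of any solvable permutation group can be coloured with five colours so that only the identity preserves the colouring.*

**Theorem 2.3** (Zenkov [20]). *If $A$ and $B$ are abelian subgroups of a finite group $G$, then $A\cap B^g$ lies in the Fitting subgroup of $G$ for some $g\in G$.*

**Lemma 2.4.** *Let $Y\neq0$, and let $R\le\Gamma L(Y)$ be solvable, completely reducible and contain the scalars. Then $R$ has a base of non-zero vectors $v_1,v_2,v_3$. If $\dim Y\ge3$, they can be chosen linearly independent.*

*Proof.* Since $R$ contains the scalars, each irreducible summand of $Y$ is irreducible over $\mathbb F_p$. Theorem 2.2(1), applied to the corresponding affine group, gives a base of three vectors on that summand. Add these bases, and replace any zero vector arbitrarily.

Suppose that $\dim Y\ge3$ and the three vectors lie in a plane $\langle u_1,u_2\rangle$. The stabiliser of $u_1$ and $u_2$ then embeds in $\mathrm{Aut}(K)$, so by Galois descent its fixed vectors span $Y$. Take a fixed vector $w$ outside the plane. Then $u_1,u_2,\theta w$ is a base. ∎

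**Lemma 2.5.** *Suppose also that $Y$ is a non-degenerate unitary or symplectic space of dimension at least two, and that $R$ consists of semisimilarities. There are isotropic vectors $w_0,\dots,w_3$ with*
$$(w_1,w_0)=(w_2,w_0)=(w_3,w_0)=1,\qquad (w_1,w_2)=0,$$
*such that no non-trivial linear element of $R$ fixes all four. In case* **U** *with $\dim Y\ge3$, we may also arrange that no element of $R$ with field automorphism $a\mapsto\bar a$ fixes all four.*

*Proof.* If $w$ is isotropic and $(u,w)=1$, then
$$(u+\beta w,u+\beta w)=(u,u)+\bar\beta-\beta. \tag{2.1}$$
This vanishes for exactly $q$ values of $\beta$, which form a coset of $\mathbb F_q$.

Put $P=Y$ if $\dim Y=2$. Otherwise let $P$ be the span of an independent base $v_1,v_2,v_3$. If $P$ is totally isotropic, take $w_i=v_i$ for $i\ge1$, solve $(v_i,w_0)=1$, and make $w_0$ isotropic by adding a multiple of $v_1$.

Otherwise choose an isotropic $w_0\notin P^\perp$. In case **U** with $\dim P=3$, first choose a non-isotropic $z_3\in P$ and take $w_0\in z_3^\perp$. These choices are possible because a non-degenerate space of dimension at least two is spanned by isotropic vectors.

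Write $P\cap w_0^\perp=\langle z_2,z_3\rangle$ with $z_2$ isotropic, put $z_1=0$, and take $u\in P$ with $(u,w_0)=1$. By (2.1) we can make $w_i=u+z_i+\beta_iw_0$ isotropic. The span of $w_0,\dots,w_3$ contains $P$, and
$$\overline{(w_1,w_i)}-(w_1,w_i)=(z_i,z_i).$$
So $(w_1,w_2)\in\mathbb F_q$, and it can be made zero by changing $\beta_2$. If $z_3$ is non-isotropic, then $(w_1,w_3)\notin\mathbb F_q$, which gives the last assertion. ∎

We use the following maps throughout. Let $X$ and $W$ have bases $e_1,\dots,e_m$ and $f_1,\dots,f_m$, and put $E=\langle e_1,\dots,e_{m-1}\rangle$. Define $B_i:X\to W$ by
$$B_1:e_j\mapsto f_j,\qquad B_2:e_j\mapsto f_{j+1}\ \ (j<m),$$
$$B_3:\begin{cases}e_1\mapsto\theta f_1&\text{in case }\mathbf L,\\ e_m\mapsto\theta f_1&\text{in case }\mathbf S,\\ e_1\mapsto\theta f_1,\ \ e_m\mapsto\bar\theta f_m&\text{in case }\mathbf U,\text{ for } m\ge2.\end{cases}$$
Basis vectors not mentioned are mapped to zero.

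**Lemma 2.6.** *Let $x$ be an invertible semilinear map.*

*(1) If $x$ stabilises $E$ and $W$ and commutes with $B_1,B_2$ on $E$, then after scaling it fixes $e_1,\dots,e_{m-1},f_1,\dots,f_m$.*

*(2) If $x$ stabilises $X$ and $W$ and commutes with $B_1,B_2,B_3$, then it is a scalar on $X\oplus W$.*

*(3) If $X$ and $W$ are totally isotropic and $(e_i,f_j)=\delta_{i+j,m+1}$, then the graphs of $B_1,B_2,B_3$ are totally isotropic.*

*Proof.* (1) The element $x$ commutes with the partial map $f_j\mapsto f_{j+1}$, whose $(m-1)$-th iterate has domain $\langle f_1\rangle$. Scale $x$ to fix $f_1$. It then fixes the other vectors.

(2) Identify $X$ with $W$ by $B_1$. In cases **L** and **S**, the image of $B_3$ is $\langle e_1\rangle$. In case **U**, $B_3$ acts as $\theta$ on $X/XB_2$, so $x$ is linear, and $\langle e_1\rangle$ is the $\theta$-eigenspace of $B_3$. So in all cases we may scale $x$ to fix $e_1$. It then fixes every $e_j$ by $B_2$, and $\theta e_1$ by $B_3$. Hence it is trivial.

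(3) The graph of $B$ is totally isotropic exactly when the matrix $\big((e_i,e_jB)\big)$ equals its conjugate transpose. This holds for each of the three maps. ∎

### 2.3. Fixed point ratios and elements of prime order

As $G_0$ is transitive on $\Omega$, an element $x$ fixes a proportion $|x^{G_0}\cap S|/|x^{G_0}|$ of the points. Put
$$Q=\sum_{x\in S\text{ of prime order}}\left(\frac{|x^{G_0}\cap S|}{|x^{G_0}|}\right)^4 .$$
At most $Q|\Omega|^4$ quadruples have a non-trivial stabiliser in $S$, so
$$\mathrm{Reg}_S(G,5)\ge(1-Q)|\Omega|^4/|S|. \tag{2.2}$$

For $n=4$ and $q$ odd, call an automorphism of $G_0$ a **reflection** if it is induced by an orthogonal reflection under $PSL_4^\varepsilon(q)\cong P\Omega_6^\varepsilon(q)$ or $PSp_4(q)\cong\Omega_5(q)$. The next lemma is read off from the centraliser orders in [10, Chapter 3] and, for $PSL_3(4)$, in [12].

**Lemma 2.7.** *Let $G_0$ be in the table, and let $x\in\mathrm{Aut}(G_0)$ have prime order. If $x$ is a reflection, then $|x^{G_0}|\ge117$. Otherwise $|x^{G_0}|\ge c$.*

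| $G_0$ | conditions | $c$ |
|---|---|---|
| $PSL_2(q)$ | $q\ge11$ odd | $\max(55,q)$ |
| $PSL_3(4)$ | | $280$, but $120$ for field automorphisms |
| $PSL_3^\varepsilon(q)$ | $q\ge5$, $q\equiv\varepsilon \pmod 3$ | $\max(500,q^4/3)$ |
| $PSL_4^\varepsilon(q)$ | $q$ odd | $q^3(q^2+1)(q-1)$ |
| $PSp_4(q)$ | $q\ge5$ odd | $(q^4-1)/2$, and $q^5/2$ for involutions |
| $PSL_n^\varepsilon(q)$ | $n=5,6$ | $q^{2n-2}/2$ |
| $PSp_6(q)$ | $q$ odd | $(q^6-1)/2$ |

## 3. Intersection of conjugate irreducible solvable subgroups

In this section we assume $S=S_0$ in case **S**. Dualities are allowed in case **L**.

### 3.1. Primitive subgroups

Suppose that $\hat S$ is irreducible and **primitive** in the following sense. In case **L** it preserves no proper direct sum decomposition of $V$. In cases **U** and **S** it preserves no proper orthogonal decomposition, and no decomposition into two totally isotropic subspaces.

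Put $\hat M=\hat S\cap GL(V)$ and $M=\hat M/K^*$. The group $S$ acts on $\hat M$ by automorphisms, and $S/M$ embeds in $C_f\times C_2$ or $C_{2f}$.

Let $Z$ be maximal among the $S$-invariant abelian subgroups of $\hat M$, and put $C=C_{\hat M}(Z)$. Let $N=F/Z$ be maximal among the $S$-invariant abelian subgroups of $C/Z$. Let $A$ be the $K$-span of $Z$, and put $d=\dim_KA$.

**Lemma 3.1.** *(1) $A$ is a field, closed under adjoints in cases* **U** *and* **S**. *In particular $Z$ is cyclic.*

*(2) The commutator pairing $N\times N\to Z$ is non-degenerate, and vanishes on no non-trivial $S$-invariant subgroup of $N$.*

*(3) $C_C(F)=Z$ and $C_C(N)=F$.*

*(4) $|N|=e^2$, where $e$ divides $n/d$. Every prime divisor of $e$ is the order of a commutator in $F$.*

*Proof.* (1) If $J$ is the nilradical of $A$, then $VJ$ is a proper invariant subspace, so $J=0$. The primitive idempotents of $A$ give a decomposition preserved by $\hat S$, which settles case **L**.

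In the other cases the adjoint of $z\in Z$ is a multiple of $z^{-1}$. So the adjoint preserves $A$ and permutes these idempotents. Its orbits give an orthogonal decomposition, so there is one orbit. An orbit of length two would give two totally isotropic summands.

(2) This follows from the maximality of $Z$.

(3) If $C_C(F)>Z$, then solvability gives an $S$-invariant $B$ with $Z<B\le C_C(F)$ and $B/Z$ abelian. Then $BF/Z$ is abelian, so $B\le Z(F)=Z$, a contradiction. Hence $C_C(N)/Z$ embeds in $\mathrm{Hom}(N,Z)$, which has order at most $|N|$.

(4) By (2), the $A$-span of $F$ is a twisted group algebra of $N$ with non-degenerate commutator pairing. It is therefore central simple of dimension $|N|$ over $A$, so it is $M_e(A)$ for some $e$, and $V$ is a module for it. The last assertion also follows from (2). ∎

**Proposition 3.2.** *If $e=1$, then four conjugates of $S$ intersect trivially.*

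*Proof.* Here $C=Z$. Both $S/M$ and $\mathrm{Aut}(Z)$ are abelian, so $S'\le Z/K^*$ is abelian. Theorem 2.3 gives $g$ with $S'\cap(S')^g=1$. Then $S\cap S^g$ is abelian, and we apply Theorem 2.3 again. ∎

**Proposition 3.3.** *If $e>1$, and $n\ge7$ or $d\ge3$, then $\mathrm{Reg}_S(G,5)\ge5$.*

*Proof.* Note that $n\ge6$.

**Step 1.** We show that no $y\in\hat M\setminus\{1\}$ is a product of two transvections. Suppose that $y$ is one. For any $u\in\hat M$, the map $[y,u]-1$ has rank at most four, whereas $z-1$ is invertible for $1\ne z\in Z$. Hence $y\in C\setminus Z$. So $y-1$ is $A$-linear of $K$-rank at most two, which gives $d\le2$ and $n\ge7$.

By Lemma 3.1(3), some $z=[y,u]$ with $u\in F$ is non-trivial, and then $z\in F\setminus Z$. Let $o$ be the order of $zZ$. By Lemma 3.1(2), $z$ is $F$-conjugate to $\zeta z$ for some $\zeta\in Z$ of order $o$. The eigenspaces of $z$ for $1,\zeta,\dots,\zeta^{o-1}$ thus have equal $K$-dimension, at least $n-4$. So $o(n-4)\le n$.

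The prime divisors of $o$ divide $n$. It follows that $n=8$, $o=2$, $q$ is odd, and $z=-1$ on a $4$-space. This space contains a plane fixed pointwise by $y$, and $y^u=yz$ acts as $-1$ on that plane. Write $y^u=tt'$ with $t,t'$ transvections. Some non-zero vector of the plane is fixed by $t$ and hence negated by $t'$, which is impossible.

**Step 2.** Let $g,g'$ be transvections in $\Gamma$, and let $x\in\hat S$ map $\hat Sg$ to $\hat Sg'$. Then $g^xg'^{-1}\in\hat M$, so $g^x=g'$ by Step 1. In particular $\hat S\cap\hat S^g$ centralises $g$.

In case **L**, take an independent base $v_1,v_2,v_3$ for $\hat S$. Choose transvections $g_i:v\mapsto v+\varphi_i(v)v_i$ with $\varphi_2(v_1)=\varphi_3(v_2)=1$. An element centralising all three can be scaled to fix $v_1$, and then fixes $v_2$ and $v_3$. Apply Lemma 2.1(a).

In cases **U** and **S**, take $w_0,\dots,w_3$ from Lemma 2.5. Put $g_i:v\mapsto v+c_i(v,w_i)w_i$, where $c_0=c_1=c_2=1$ and $c_3$ generates $\mathbb F_q^*$. If $x\in\hat S$ centralises $g_i$, then $w_ix=a_iw_i$ with
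$$c_i\mu=c_i^\sigma a_i\bar a_i.$$
If $x$ centralises all four, scale it so that $a_0=1$. Then $\mu=1$, and $(w_i,w_0)=1$ gives $a_i=1$. So $\sigma$ fixes $\mathbb F_q$ pointwise, and $x=1$ by Lemma 2.5.

Thus $(S,Sg_0,\dots,Sg_3)$ is a base. It is not symmetric, since $g_1$ commutes with $g_2$ but not with $g_0$. ∎

Next let $e>1$, $d=2$ and $n\le6$, so that $n\in\{4,6\}$. Case **U** does not occur, since the involutory automorphism of $\mathbb F_{q^4}$ is trivial on $\mathbb F_{q^2}$. The following lemma and Lemma 2.1(a) settle the other cases. The lemma does not assume primitivity, and its second alternative is needed in Section 4.3.

**Lemma 3.4.** *In case* **L** *or* **S**, *suppose that $\hat S$ normalises a $K$-algebra $A\subseteq\mathrm{End}(V)$ of one of these kinds:*

- *$A\cong\mathbb F_{q^2}$, closed under adjoints in case* **S**, *with $n\in\{4,6\}$;*
- *in case* **S** *with $n=4$, $A$ is spanned by the projections onto two orthogonal non-degenerate planes.*

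*Then some intersection of $S_0$ with three of its $G_0$-conjugates acts faithfully on $A$ by $K$-automorphisms, and so has order at most two. In case* **L** *it can be taken trivial.*

*Proof.* Let $a\mapsto a'$ be the non-trivial $K$-automorphism of $A$. Choose $w_1,w_2,w_3$ spanning $V$ over $A$, and $A$-linear maps $\varphi_i:V\to A$, with $\varphi_i(w_i)=0$ and $\varphi_i(w_j)$ a unit for $i\ne j$. Put $\tau=\varphi_1(w_2)\varphi_2(w_1)'$. In case **L** such a choice is clearly possible, and we scale $\varphi_1$ so that $\tau$ generates $A^*$.

In case **S** the form is $\mathrm{Tr}_{A/K}h$ for a non-degenerate alternating or skew-hermitian form $h$ over $A$. Take the $w_i$ on three pairwise non-orthogonal isotropic $A$-lines spanning $V$, with $h(w_1,w_2)=1$. Put $\varphi_1=\theta h(\cdot,w_1)$ and $\varphi_i=h(\cdot,w_i)$ for $i=2,3$. Then $\tau=-\theta$.

Define $\rho_i:v\mapsto\varphi_i(v)'w_i$ and $g_i=1+\rho_i$. Then $\rho_iA\rho_i=0$. In case **S** the expression $(v\rho_i,u)$ is symmetric in $u,v$, and the image of $\rho_i$ is totally isotropic, so $g_i\in Sp(V)$. For $a\in A$ we have
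$$a^{g_i}=a+\rho_i(a'-a).$$

Let $x\in\hat S$ normalise each $A^{g_i}$. Comparing $A$-linear and $A$-antilinear parts shows that $x$ commutes with each $\rho_i$. So $x$ fixes $\tau$, which is the $A$-trace of $\rho_1\rho_2$. Hence $x$ is $K$-linear, and in case **L** it is $A$-linear.

If $x$ is $A$-linear, then $w_ix=a_iw_i$ with $a_i\in A$. Applying $\rho_j$ gives $a_j=a_i'$ for all $i\ne j$. So $a_1=a_2=a_3\in K$, and $x$ is a scalar. ∎

**Proposition 3.5.** *If $e>1$, $d=1$ and $n\le6$, then $\mathrm{Reg}_S(G,5)\ge5$.*

*Proof.* Here $Z=K^*$ and $C=\hat M$. Commutators have multiplier $1$. So by Lemma 3.1(4), the prime divisors of $e$ divide $q-\varepsilon$ for $PSL_n^\varepsilon(q)$, while in case **S**, $q$ is odd and $e$ is a power of two.

By Lemma 3.1(2) and (3), $N$ has square-free exponent and $M/N\le Sp(N)$. Let $R$ be the group induced by $S$ on $N$.

If $e=4$, then $R\le Sp_4(2)\cong\mathrm{Sym}(6)$. Also $O_2(R)=1$, since otherwise $[N,O_2(R)]\cap C_N(O_2(R))$ would contradict Lemma 3.1(2). So $R$ lies in $\mathrm{Sym}(3)\wr\mathrm{Sym}(2)$ or in $5{:}4$. It therefore has at most six transvections and fifteen other involutions.

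For $e=2,3,4,5,6$ we obtain $|M|\le24,\,216,\,1152,\,600,\,5184$ respectively.

If $G_0=PSL_2(9)\cong\mathrm{Alt}(6)$, then $N\le G_0$ by Lemma 3.1(2). Up to an automorphism, $S$ then lies in the stabiliser in $\mathrm{Sym}(6)$ of a $2$-subset. The subsets $\{1,2\},\{2,3\},\{3,4\},\{4,5\}$ form a base, and Lemma 2.1(a) applies. Every other possible $G_0$ appears in Lemma 2.7.

**Step 1: elements in a coset of $M$.** Within such a coset, the elements inducing a given element of $R$ form at most one coset $zN$. If $z^r=1$, then the number of solutions of $y^r=1$ in $zN$ is the order of the kernel of $1+z+\dots+z^{r-1}$ on $N$. This is $|[N,z]|$ if the prime $r$ does not divide $|N|$. It is $|C_N(z)|$ if $r=2$ and $N$ is a $2$-group.

Hence a coset of $M$ contains at most $a$ elements of odd prime order and at most $b$ involutions, where:

| $e$ | $a$ | $b$ |
|---|---|---|
| $2$ | $1+2\cdot4=9$ | $4+3\cdot2=10$ |
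| $3$ | $9\cdot9=81$ | $\max(1+9,\ 12\cdot3)=36$ |
| $4$ | $1+4\cdot4+4\cdot16=81$ | $16+6\cdot8+15\cdot4=124$ |
| $5$ | $600$ | $600$ |
| $6$ | $5184$ | $5184$ |

For $e=3$ we have used that a coset of $M$ maps into one coset of $SL_2(3)$ in $GL_2(3)$.

**Step 2: reflections.** Let $n=4$. The reflections in $S$ lie in one coset of $M$, and we claim that there are at most $18$. This is clear for $e=2$, so let $e=4$.

Involutions in a coset $zN$ commute, and distinct commuting reflections have orthogonal centres in a space of dimension five or six. So $zN$ contains at most six reflections, and no four distinct ones have product $1$.

The reflections in $zN$ are permuted by conjugation by $N$, so they form a union of cosets of $[N,z]$. If there are any and $[N,z]\ne1$, it follows that there are just two, and that $z$ induces a transvection on $N$. The total is at most $6+6\cdot2=18$. Reflections thus contribute at most $18^5/117^4<0.02$ to $Q$.

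**Step 3: the estimate.** The group $S/M$ has at most $f$ elements of odd order. It has at most $t$ elements of order dividing two, where $t=2$ for $f$ odd and $t=4$ for $f$ even. Each set $x^{G_0}\cap S$ lies in one coset of $M$. So the elements other than reflections contribute to $Q$ at most
$$fa^5/c^4+tb^5/c^4,$$
with the appropriate value of $c$ from Lemma 2.7 in each term.

- For $PSL_4^\varepsilon(q)$ this is largest at $q=3$, where it is $(81^5+2\cdot124^5)/540^4<0.74$.
- For $PSp_4(q)$ it is largest at $q=5$, where it is at most $81^5/312^4+2\cdot124^5/1562^4<0.38$.
- For $PSL_3(4)$ the group $S/M$ is a $2$-group, and we use instead $Q\le(81^5+3\cdot36^5)/280^4+36^5/120^4<0.89$.
- In all other cases it is less than $0.1$. Here $q\ge4$ if $e=5$, and $q\ge5$ if $e=6$.

Thus $Q<0.9$. In every case $|\Omega|\ge|G_0|/|M|\ge27f$ and $|S|\le2f\cdot5184$, so $|\Omega|^4>50|S|$. Now apply (2.2). ∎

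This completes the primitive case.

### 3.2. Imprimitive and completely reducible subgroups

**Proposition 3.6.** *In case* **L**, *suppose that $\hat S$ is irreducible and imprimitive, or is reducible and completely reducible. Then four conjugates of $S_0$ intersect trivially.*

*Proof.* The group $\hat S$ preserves a decomposition $V=V_1\oplus\dots\oplus V_k$ with $k\ge2$. We may assume that either all summands have the same dimension, or $k=2$ and $\dim V_1<\dim V_2$.

Let $g=1+\rho$, where $V_j\rho\le V_{j+1}$ and $V_k\rho=0$. Suppose that $x$ maps each $V_j$ to $V_{\pi(j)}$ and each $V_jg$ to $V_{\pi'(j)}g$. The space $V_jg$ projects onto $V_j$ and projects trivially to the earlier summands. So $\pi(j)\ge\pi'(j)$ for all $j$, and $\pi=\pi'$. On $V_j$, the map $g$ is the inverse of the projection $V_jg\to V_j$. Hence $x$ commutes with $\rho$.

It remains to find three such maps $\rho_i$ whose common centraliser in $\hat S$ consists of scalars.

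If the dimensions are equal, choose a basis in each summand and let $\rho_i$ act as $B_i:V_j\to V_{j+1}$. An element commuting with $\rho_1$ stabilises each $V_j$, and Lemma 2.6(2) applies.

Otherwise, take a base $v_1,v_2,v_3$ for the group induced on $V_2$. If $V_1=\langle u\rangle$, put $u\rho_i=v_i$. A centralising element scaled to fix $u$ then fixes the $v_i$, so it is trivial.

If $\dim V_1=m-1\ge2$, put $E=V_1$ and choose an $m$-space $W\le V_2$ containing the $v_i$. Let $\rho_1,\rho_2,\rho_3$ act on $E$ as $B_1,B_2,\theta B_1$. A centralising element stabilises $W=E\rho_1+E\rho_2$. By Lemma 2.6(1), after scaling it fixes the bases of $E$ and $W$, and it also fixes $\theta f_1$. So it is trivial on $E\oplus W$, and hence on $V$. ∎

**Proposition 3.7.** *In cases* **U** *and* **S**, *if $\hat S$ preserves a decomposition $V=W\oplus X$ into totally isotropic subspaces, then four conjugates of $S$ intersect trivially.*

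*Proof.* Choose bases as in Lemma 2.6(3), and let $X_i$ be the graph of $B_i$. An element preserving the four pairs $\{W,X\}$ and $\{W,X_i\}$ stabilises their only common member $W$. It therefore stabilises $X$ and each $X_i$, and is a scalar by Lemma 2.6(2). ∎

In cases **U** and **S**, a group of semisimilarities with no non-zero invariant totally isotropic subspace is completely reducible, because each invariant subspace is non-degenerate.

**Proposition 3.8.** *In cases* **U** *and* **S**, *suppose that $\hat S$ stabilises no non-zero totally isotropic subspace and preserves a decomposition $V=V_1\perp\dots\perp V_k$ with $k\ge2$. Then $\mathrm{Reg}_S(G,5)\ge5$.*

*Proof.* The stabiliser of $V_j$ fixes no non-zero totally isotropic subspace of $V_j$, since the sum of its $\hat S$-images would be invariant and totally isotropic. So Lemma 2.5 applies to the group induced on $V_j$ when $\dim V_j\ge2$. If $\hat S$ is intransitive on the summands, we may merge them into two invariant summands. This leaves three cases.

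**Case 1: every $V_j$ has dimension at least two.** Apply Lemma 2.5 to each $V_j$. Let $(w_{0j},w_{1j},w_{2j},w_{3j})$ be $(w_0,w_1,w_2,w_3)$ for $j=1$, and $(w_1,w_0,w_2,\theta w_3)$ for $j\ge2$. For $0\le i\le3$ put $g_i=1+\rho_i$, where
$$v\rho_i=\sum_{j<k}\big((v,w_{ij})w_{i,j+1}+(v,w_{i,j+1})w_{ij}\big).$$
The image of $\rho_i$ is totally isotropic and $(u\rho_i,v)+(u,v\rho_i)=0$. So $g_i$ is a unipotent isometry.

Among the summands $V_lg_i$, only $V_jg_i$ meets $V_j$ non-trivially. On $V_j$, the map $g_i$ is the inverse of the projection from this summand. Thus the two decompositions determine $\rho_i$.

Let $x\in\hat S$ fix the four cosets $\hat Sg_i$. Then $x$ commutes with each $\rho_i$, and so permutes the lines $\langle w_{ij}\rangle$, for fixed $i$, as it permutes the $V_j$. We have $w_{1j}\perp w_{2j}$ only for $j=1$, so $x$ stabilises $V_1$. As $\rho_i$ links consecutive summands, $x$ stabilises every $V_j$. Consequently:
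$$\text{if } x \text{ fixes } v\in V_j, \text{ then it fixes } (v,w_{ij})w_{i,j\pm1}.$$

Scale $x$ to fix $w_{01}$. It then fixes $w_{12},w_{22},w_{32}$. Since $(w_{22},w_{12})=1$ and $(w_{32},w_{12})=\theta$, it is linear. From $w_{12}$ and $w_{22}$ we see that $x$ fixes all four $w_{i1}$. Each $w_{ij}$ is non-orthogonal to another of the four vectors in $V_j$, so by induction on $j$ all the $w_{ij}$ are fixed. Hence $x=1$.

The base $(S,Sg_0,\dots,Sg_3)$ is not symmetric, because $w_{11}\perp w_{21}$ whereas $w_{0j}\not\perp w_{1j}$ for every $j$.

**Case 2: $V=\langle u\rangle\perp V_2$.** Apply Lemma 2.5 to $V_2$, and take the non-degenerate points
$$\langle u\rangle,\quad\langle u+w_0\rangle,\quad\langle u+w_1\rangle,\quad\langle u+w_2\rangle,\quad\langle u+\theta w_3\rangle.$$
An element of $\hat S$ stabilising them, scaled to fix $u$, fixes $w_0,w_1,w_2,\theta w_3$. It is linear as in Case 1, so it is trivial. The base is not symmetric, since $w_1$ is orthogonal to $w_2$ but not to $w_0$.

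**Case 3: every $V_j$ has dimension one.** We are in case **U**. Rescale the form to be hermitian, and use orthonormal coordinates along the $V_j$. Call a decomposition into orthogonal lines a **frame**. The group $G_0$ is transitive on frames.

The equation $a+\bar a=2-n$ has $q$ solutions. Choose one with $a\ne1$, and with $a^n\ne1$ if $n\le4$. This excludes at most one solution for $n\ge4$. It excludes at most two for $n=3$, where $q\ge3$.

Let $r_i(a)$ have $i$-th coordinate $a$ and all other coordinates $1$. These vectors are orthogonal, of norm $(a-1)(\bar a-1)\ne0$, so they define a frame $\mathcal F$.

We claim that a monomial semilinear map preserving $\mathcal F$ fixes $\langle(1,\dots,1)\rangle$. Write it as a coordinatewise field automorphism $\sigma$, followed by a permutation and a diagonal matrix $D$. Then $r_i(a^\sigma)D$ is proportional to $r_{\pi(i)}(a)$ for some permutation $\pi$. So, for each $i$, the entries of $D$ are constant outside the positions $\{i,\pi(i)\}$. This makes $D$ scalar if $\pi=1$. It also does so if $n\ge5$, since any two positions then avoid one of these sets.

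If $n\le4$ and $\pi\neq1$, then $a\ne0$, and two entries of $D$ have ratio $a$. Multiplying the $n$ proportionalities coordinatewise shows that $D^n$ is scalar. So $a^n=1$, a contradiction, and the claim holds.

Let $\zeta\in K$ have order $q+1$. Take the coordinate frame and the frames $\mathcal FD_i$ for $1\le i\le4$. Here $D_1=1$ and $D_2=\mathrm{diag}(\zeta,1,\dots,1)$, while $D_3,D_4$ are diagonal with entries in $\langle\zeta\rangle$ and first entry $1$. By the claim, an element $x\in\hat S$ preserving these frames fixes each $\langle(1,\dots,1)D_i\rangle$.

Since $\zeta$ generates the field $K$, the conditions for $i=1,2$ make $x$, after scaling, a permutation matrix fixing the first position. The pairs of entries of $D_3$ and $D_4$ provide $(q+1)^2\ge9$ colours for the other positions. By Theorem 2.2(2) we can choose them to force $x=1$.

For $n\ge5$ the stabiliser of a frame is non-solvable, and Lemma 2.1(c) applies. For $n\le4$, give $D_3$ distinct entries in positions $2,\dots,n$. Then $D_4$ is not needed, and Lemma 2.1(a) applies. ∎

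## 4. The general case

### 4.1. Linear groups

*Proof of Theorem A.* By Section 3 and Lemma 2.1(a), we may assume that $\hat S$ is not completely reducible. We first find invariant subspaces $0\ne W\le W'$ such that $W'/W$ is completely reducible and
$$m':=\dim V/W'\le m:=\dim W.$$

Suppose that $S$ contains a duality $\delta$. It acts on the $\hat S$-invariant subspaces as an inclusion-reversing involution. Choose an invariant $W$ maximal subject to $W\le W\delta$, and put $W'=W\delta$. If $U$ is invariant and $W\le U\le W'$, then maximality gives $U\cap U\delta=W$, and so $U+U\delta=W'$. Thus $W'/W$ is completely reducible, $W\ne0$ and $m'=m$.

Suppose that $S=S_0$. Choose an invariant $W$ with $\min(\dim W,n-\dim W)$ as large as possible. After conjugating $S$ by the inverse-transpose map if necessary, we have $\dim W\le n/2$. Put $W'=W$ if $\dim W=n/2$. Otherwise let $W'/W$ be an irreducible submodule of $V/W$. The choice of $W$ gives $m'\le m$.

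**Case 1: $m'=m$.** Write $W'=W\oplus Y$ and $V=W\oplus Y\oplus X$. Let $v_1,v_2,v_3\in Y$ represent a base for the group induced on $W'/W$, as in Lemma 2.4, with $v_i=0$ if $Y=0$. Let $\varphi_i:X\to Y$ vanish on $E$ and send $e_m$ to $v_i$. Put
$$X_i=\{\xi+\xi\varphi_i+\xi B_i:\xi\in X\}\qquad(i=1,2,3). \tag{4.1}$$
Take the five pairs $\{U,U+Y\}$ with $U=W,X,X_1,X_2,X_3$.

An element of $\hat S$ preserving these pairs stabilises $W$, $X$ and $Y=(W+Y)\cap(X+Y)$. It therefore commutes with the $B_i$ and the $\varphi_i$. By Lemma 2.6(2) we may scale it to be trivial on $X\oplus W$. It then fixes the $v_i$, so it is trivial.

A duality preserving the pairs would interchange each $U$ with $U+Y$. If $Y\ne0$, this is impossible: $W+X+X_1$ has dimension $2m+1$, while $(W+Y)\cap(X+Y)\cap(X_1+Y)=Y$ has codimension $2m$. If $Y=0$ and $n\ge3$, it is also impossible: $X+X_2+X_3=V$, while $e_m\in X\cap X_2\cap X_3$.

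So we have a base. It is not symmetric, since $W\cap(X+Y)=0$ and $X_2\cap(X+Y)\ne0$.

**Case 2: $m'<m$.** Here $S=S_0$ and $n>2m$. We shall choose a subspace $Z\ge W$ such that $Z+W'=V$ and $Z\cap W'$ contains representatives of a base for the group induced on $W'/W$. An element of $\hat S$ that is trivial on such a $Z$ is trivial on $V/W$.

Inside $Z$ we shall choose $m$-spaces $X,W_2,W_3,W_4$, with $X\cap W=0$, such that every element of $\hat S$ stabilising them is a scalar on $Z$.

This gives a base. Choose the coset belonging to $X$ to be $St$, where $t\in SL(V)$, $Wt=X$ and $Zt=Z$. Let $x\in\hat S$ fix the five cosets, and scale it to be trivial on $Z$. Both $x$ and $txt^{-1}$ lie in $\hat S$ and are trivial on $Z$. Hence $V(x-1)\le W\cap X=0$.

In both constructions below, $U_1$ and $U_2$ are the graphs of $B_1$ and $B_2$ on $E$, and
$$W_2\cap(W+X)=U_1,\qquad W_3\cap(W+X)=U_2.$$
Let $x\in\hat S$ stabilise the five subspaces. By Lemma 2.6(1) we may assume that it fixes $e_1,\dots,e_{m-1},f_1,\dots,f_m$.

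**Case (2.1): $m'\le m-2$ or $n=2m+1$.** We can take $\dim Z=2m+1$, since either $m+m'+3\le2m+1$ or $Z=V$. Write $Z=W\oplus X\oplus\langle y\rangle$ and put
$$W_2=U_1+\langle y\rangle,\quad W_3=U_2+\langle y+f_1+\theta e_m\rangle,\quad W_4=U_1+\langle e_m+f_m\rangle.$$

As $W_4$ is the graph of $B_1$, the element $x$ fixes $e_m$. Now $W+X=U_1\oplus U_2\oplus\langle f_1,e_m\rangle$. This shows that $W_2\cap W_3=0$ and
$$(W_2+W_3)\cap\langle f_1,e_m\rangle=\langle f_1+\theta e_m\rangle.$$
So $x$ is linear, and trivial on $W+X$. Finally $yx-y\in W_2\cap W_3=0$.

The base is not symmetric, since $W+X+W_4$ and $W+X+W_2$ have different dimensions.

**Case (2.2): $m'=m-1$ and $n\ge2m+2$.** Here $\dim W'/W\ge3$. Let $v_1,v_2,v_3\in W'$ represent an independent base. Let $E$ be a complement to $W'$ in $V$, and put $e_m=v_1$. Take $Z=W\oplus E\oplus\langle v_1,v_2,v_3\rangle$ and
$$X=E+\langle v_1\rangle,\quad W_2=U_1+\langle v_2\rangle,\quad W_3=U_2+\langle v_3\rangle,\quad W_4=E+\langle v_1+v_2+v_3+f_1\rangle.$$

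Intersecting with $W'$ shows that $x$ stabilises each $\langle v_i\rangle$ and $\langle v_1+v_2+v_3+f_1\rangle$. Since $x$ fixes $f_1$, it fixes each $v_i$. So it is trivial on $W'/W$, hence linear, and hence trivial on $Z$.

As $n-m\ge3$, the stabiliser of $W$ in $G$ is non-solvable, and Lemma 2.1(c) applies. ∎

### 4.2. Unitary and symplectic groups

*Proof of Theorem B.* Let $W$ be a maximal $\hat S$-invariant totally isotropic subspace, of dimension $m$. If $W=0$, then $\hat S$ is irreducible or preserves an orthogonal decomposition, and Section 3 applies.

So let $m\ge1$. Write $V=(W\oplus X)\perp Y$ with $X$ totally isotropic, and choose bases as in Lemma 2.6(3). By the maximality of $W$, the module $W^\perp/W$ is completely reducible. Define $v_i$, $\varphi_i$ and $X_i$ as in (4.1), with $W'=W^\perp$.

**Case 1: case S, or $Y=0$.** The $X_i$ are totally isotropic. An element stabilising $W$ and $X$ stabilises $Y$. So, as in Case 1 of Section 4.1, the subspaces $W,X,X_1,X_2,X_3$ give a base. It is not symmetric, since $W\cap X^\perp=0$ and $X_2\cap X^\perp\ne0$.

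**Case 2: case U and $Y\ne0$.** Let $B_0:X\to W$ vanish on $E$ and send $e_m$ to $f_1$. In (4.1) replace $B_1,B_2,B_3$ by
$$B_1+\beta_1B_0,\qquad B_2+\beta_2B_0,\qquad\beta_3B_0,$$
where $\beta_i-\bar\beta_i=(v_i,v_i)$. Then the $X_i$ are totally isotropic. There are $q^3\ge8$ choices of $(\beta_1,\beta_2,\beta_3)$, each giving a different tuple $(W,X,X_1,X_2,X_3)$.

Suppose that $x\in\hat S$ maps one such tuple to another, possibly the same one. Then $x$ stabilises $W,X,Y$ and commutes with the $\varphi_i$. It therefore stabilises $E=\ker\varphi_1$ and commutes with $B_1,B_2$ on $E$.

We can scale $x$ to fix every $e_j$. This is clear for $m=1$. For $m\ge2$, use Lemma 2.6(1): then $(e_1,f_m)=1$ gives multiplier $1$, and $e_m$ is determined by its products with the $f_j$.

Now $x$ fixes the $v_i$, so it is trivial on $Y$. Hence it is a linear isometry, trivial on $X$ and so on $W$. Thus $x=1$, and the $q^3$ tuples give inequivalent bases. ∎

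### 4.3. Graph automorphisms of $Sp_4(q)$

*Proof of Theorem C.* An element of $S\setminus S_0$ interchanges the points of $V$ with the totally isotropic planes. It also interchanges the transvections with the involutions $x$ satisfying $(v,vx)=0$ for all $v$.

Suppose that $\hat S$ stabilises a non-zero totally isotropic subspace. Since $S_0$ is normal in $S$, it stabilises both a point $P$ and a totally isotropic plane $L$. Replacing $P$ by $P^\perp\cap L$ if $P\not\le L$, we obtain an invariant flag.

The stabiliser of two opposite flags fixes the four points of a basis $u_1,\dots,u_4$. Add two flags through $\langle u_1+u_2+u_3+u_4\rangle$ and $\langle u_1+\theta u_2\rangle$. The corresponding four conjugates of $S_0$ intersect trivially.

Suppose next that $\hat S$ preserves a decomposition $V_1\perp V_2$. By Lemma 3.4, there is an intersection $D\le S$ of four conjugates of $S$ such that $D\cap S_0$ is trivial or is generated by a linear involution $x$ interchanging $V_1$ and $V_2$. In the second case, take $x$ in $Sp_4(q)$. Then $(v,vx)=0$ for all $v$, and $x$ is central in $D$, so $D\le S_0$. In both cases $|D|\le2$.

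Otherwise $\hat S$ is irreducible. Either Proposition 3.7 applies to $S_0$, or $\hat S$ is primitive. In the latter case, Lemma 3.1 for $S_0$ gives $e=1$, since $e$ divides $4$ and $|Z|$ is odd, and Proposition 3.2 applies. So four conjugates of $S_0$ intersect trivially.

In every case Lemma 2.1(a) completes the proof. ∎
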